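\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bb}{\mathbb}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Hm}{\mathbb H^{-1}}
\newcommand{\D}{\mathscr D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\sd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\n}[2]{\|#1\|_{#2}}
\newcommand{\nl}[2]{\|#1\|_{\mathbb L^{#2}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

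\begin{document}
\title[The stochastic Landau--Lifshitz--Baryakhtar equation]{The stochastic Landau--Lifshitz--Baryakhtar equation: Supercritical data, white noise, and exponential mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stochastic Landau--Lifshitz--Baryakhtar (LLBar) equation in a bounded domain of dimension $d\le3$ is globally well posed for all initial data in $\Hm$, a space which lies $d/2$ derivatives below the scaling-critical one. In particular, solutions with $\bb L^2$ data are pathwise unique in three dimensions, which had remained open. Besides multiplicative noise, we allow additive space--time white noise. At positive times the solution obeys bounds which do not depend on the initial datum. On either side of the Curie temperature, the invariant measure is unique and exponentially mixing, uniformly in the initial datum, if the additive noise is trace class in $\Hm$ and acts on sufficiently many modes. For white noise the same holds in total variation. For $d=1$ and thermal noise, we identify the invariant measure as the Gibbs measure.
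\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Stochastic parabolic systems of fourth order have no comparison principle, so their theory depends on which norms the equation controls. For scalar equations of Cahn--Hilliard type, the gradient structure makes the cubic term monotone in $H^{-1}$, and rough data and space--time white noise have long been within reach \cite{DD96,CW,AKM}. The subject of this paper is a vector-valued relative of these equations, in which a precession term destroys the gradient structure.

Let $\D\subset\bb R^d$, $d\in\{1,2,3\}$, be a bounded domain. The stochastic Landau--Lifshitz--Baryakhtar (LLBar) equation for the magnetisation $u(t,x)\in\bb R^3$ is
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\mathrm du=\big(\lambda_rH-\lambda_e\Delta H-\gamma u\times H+R(u)+L(u)\big)\dd t+\sum_{k\ge1}G_k(u)\dd W_k+\mathrm d\xi,\\
&H=\Delta u+\kappa u-|u|^2u,\\
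&u(0)=u_0,\qquad \partial_{\mathbf n}u=\partial_{\mathbf n}H=0\ \text{ on }\partial\D,
\end{aligned}\right.
\end{equation}
where $R(u)=\beta_1(\nu\cdot\nabla)u+\beta_2u\times(\nu\cdot\nabla)u$ and $L$ is Lipschitz. The model case for the multiplicative noise is $G_k(u)=g_k+\gamma u\times h_k$. The additive noise $\xi$ may be white in space. Other positive coefficients of $\Delta u$ and $|u|^2u$ in $H$ can be removed by rescaling.

The leading terms of \eqref{eq:main} are invariant under $u\mapsto\lambda u(\lambda^4t,\lambda x)$, so the critical Sobolev space is $\bb H^{d/2-1}$. We work in $\Hm$, and rely on two observations. First, the difference of two precession terms can be integrated by parts so that no derivative falls on the reference solution. Second, in the equivalent norm $\ip{v}{(I-\delta\Delta)^{-1}v}^{1/2}$ with $\delta$ small, the cubic term produces enough dissipation to absorb the precession of the difference, whatever the size of $\gamma$. The outcome is a single inequality, \eqref{eq:mono}, on which all our results rest. For white noise the product $u\times\Delta u$ must also be given a meaning. It pairs only distinct components of the stochastic convolution, which are independent, and no counterterm is needed.

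The other tools are adapted from earlier work. We subtract the stochastic convolution as in \cite{DD96,DD02}, and pass to the limit in the Galerkin scheme by local monotonicity \cite{MS,LR10}. Our proof of mixing follows the generalised coupling method of \cite{Ha,HMS,BKS}, with a time-dependent feedback of the kind used in \cite{Wa}. Bounds independent of the initial datum were used to obtain uniform mixing for the $\Phi^4_2$ model in \cite{TW}.

The LLBar equation goes back to Baryakhtar \cite{Ba}. It describes a ferromagnet at temperatures where the length of the magnetisation is not conserved. The constants $\lambda_r$ and $\lambda_e$ measure relativistic and exchange damping, $\gamma$ is the gyromagnetic ratio, and $R$ is the torque exerted by a spin current $\nu$. The sign of $\kappa$ is positive below the Curie temperature and negative above it. Thermal fluctuations are usually modelled as uncorrelated on the scale of the continuum theory, which is the reason for admitting noise that is not function-valued.

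Global solutions of the deterministic equation were constructed in \cite{ST}. Goldys, Soenjaya and Tran \cite{GST} proved that \eqref{eq:main} has a unique global strong solution for $d\le3$ when the datum and the noise take values in the domain of the Neumann Laplacian. They also constructed an invariant measure. They proved its uniqueness only above the Curie temperature and without additive noise, in which case it is the Dirac mass at $0$. For $\bb L^2$ data, Xu, Zhang and Liu \cite{XZL} obtained pathwise uniqueness when $d\le2$, but only martingale solutions when $d=3$. The same gap occurs in the recent whole-space theory of Liu and Xu \cite{LX}. The strongest result on rough data known to us is due to Butori, Evangelopoulos-Ntemiris, Marino and Orteu-Capdevila \cite{BEMO}. They prove global well-posedness in the critical Besov spaces $B^{d/q-1}_{q,p}$, $2\le q<\infty$, $2<p<\infty$, for noise coefficients with one spatial derivative, and they note that uniqueness in $\bb L^2$ is open for $d=3$. All these Besov spaces are contained in $\Hm$. In each of the works on the stochastic LLBar equation just cited, the noise takes values in $\bb L^2$ or a smaller space.

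We establish the following for $d\le3$ and arbitrary $\kappa$ and $\gamma$:
\begin{enumerate}[(i)]
\item global existence, pathwise uniqueness and stability for data in $\Hm$, with white noise allowed (Theorems~\ref{th:exist} and~\ref{th:unique}), and hence uniqueness in $\bb L^2$ for $d=3$ (Corollary~\ref{cor:reg});
\item existence of invariant measures (Theorem~\ref{th:inv});
\item uniqueness of the invariant measure and uniform exponential mixing, both for finite-dimensional and for white additive noise (Theorem~\ref{th:mix});
\item convergence to the Gibbs measure for thermal noise when $d=1$ (Theorem~\ref{th:gibbs}).
\end{enumerate}

\section{Preliminaries}

\subsection{Notations}
The symbols $\bb L^p$, $\bb W^{k,p}$ and $\bb H^k$ stand for Lebesgue and Sobolev spaces of $\bb R^3$-valued functions on $\D$. The inner product of $\bb L^2$ and the dualities extending it are written $\ip\cdot\cdot$. Let $(e_j)_{j\ge1}$ be an orthonormal basis of real Neumann eigenfunctions, $-\Delta e_j=\mu_je_j$, with $\mu_j$ nondecreasing. For $s\in\bb R$, let $\bb X_s$ be the space of series $w=\sum_jw_je_j$, $w_j\in\bb R^3$, such that
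\[
\n ws^2:=\sum_j(1+\mu_j)^s|w_j|^2<\infty .
\]
Thus $\bb X_0=\bb L^2$ and $\bb X_1=\bb H^1$, and $\Hm:=\bb X_{-1}$ is the dual of $\bb H^1$. The projection onto the modes $j\le n$ is $\Pi_n$, and its range is $\bb V_n$. We put
\[
f(u)=|u|^2u,\quad M=\lambda_r-\lambda_e\Delta,\quad A=M(I-\Delta),\quad \nabla_\nu=\nu\cdot\nabla,\quad \cE(v)=\n v1^2+\nl v4^4 .
\]
The eigenvalues $\alpha_j=(\lambda_r+\lambda_e\mu_j)(1+\mu_j)$ of $A$ are comparable to $(1+\mu_j)^2$. Positive constants $c,C$ and continuous local martingales $\cM$ starting at $0$ may change from line to line. An inequality between differentials is meant to hold after integration over any time interval.

\subsection{Assumptions}
We fix a filtered probability space satisfying the usual conditions. It carries independent standard Wiener processes $W_k$, with values in $\bb R$, and $B_j$, with values in $\bb R^3$.
\begin{enumerate}[({A}1)]
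\item The bounded domain $\D$ is convex or has a $C^2$ boundary. Moreover $\lambda_r,\lambda_e>0$, $\gamma,\kappa,\beta_1,\beta_2\in\bb R$, and $\nu\in L^\infty(\D;\bb R^d)$.
\item The maps $L:\bb L^4\to\Hm$ and $G=(G_k):\bb L^4\to\ell^2(\Hm)$ are Lipschitz.
\item $\xi=\sum_jq_je_jB_j$, where $\sup_j|q_j|<\infty$ if $d\in\{2,3\}$, and $\sup_jq_j^2/(1+\mu_j)<\infty$ if $d=1$.
\end{enumerate}
Since $\bb L^{4/3}\subset\Hm$, the choice $G_k(u)=g_k+\gamma u\times h_k$ satisfies (A2) as soon as $\sum_k(\n{g_k}{-1}^2+\n{h_k}0^2)<\infty$. Space--time white noise corresponds to $q_j=q\ne0$ for all $j$. The case $\xi=0$ is allowed.

\subsection{Formulations and main results}
For $w\in\bb H^1$ define $Q(w)=Q_0(w)+\beta_1\nabla_\nu w\in\bb X_{-2}$ by
\[
\ip{Q_0(w)}\phi=\gamma\sum_{i=1}^d\ip{w\times\partial_iw}{\partial_i\phi}+\beta_2\ip{w\times\nabla_\nu w}\phi .
\]
This is the weak form of $-\gamma w\times\Delta w+R(w)$; note that $u\times H=u\times\Delta u$. Let $Z(t)=\int_0^te^{-(t-s)A}\dd\xi(s)$.

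\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:main} is an adapted process $u$ such that, almost surely and for all $T>0$,
\[
u\in C([0,T];\Hm)\cap L^4(0,T;\bb L^4),\qquad u-Z\in L^2(0,T;\bb H^1),
\]
and, as an identity in $\bb X_{-4}$ for all $t\ge0$,
\begin{equation}\label{eq:sol}
u(t)=u_0+\int_0^t\Big(-Au+M\big((1+\kappa)u-f(u)\big)+Q(u)+L(u)\Big)\dd s+\sum_k\int_0^tG_k(u)\dd W_k+\xi(t).
\end{equation}
Here $Q(u)$ is the limit in probability of $Q(\Pi_nu)$ in $L^1(0,T;\bb X_{-3})$, which exists by \eqref{eq:Qu} below. If a progressively measurable process $\ell$ with paths in $L^2(0,T;\bb X_{-3})$ is added to the drift, we speak of a solution \emph{with forcing} $\ell$.
\end{definition}

Assumptions (A1)--(A3) are in force throughout.

\begin{theorem}\label{th:exist}
For every $\mathcal F_0$-measurable $u_0\in L^2(\Omega;\Hm)$, problem \eqref{eq:main} has a solution, and
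\begin{equation}\label{eq:energy}
\E\sup_{t\le T}\n{u(t)}{-1}^2+\E\int_0^T\cE(u-Z)\dd t\le C_T\big(1+\E\n{u_0}{-1}^2\big).
\end{equation}
Moreover, with a constant $C$ independent of $u_0$ and $t>0$,
\begin{equation}\label{eq:down}
\E\n{u(t)}{-1}^2+\E\int_t^{t+1}\nl{u(s)}4^4\dd s\le C(1+t^{-1}).
\end{equation}
\end{theorem}

\begin{theorem}\label{th:unique}
Two solutions with the same initial datum are indistinguishable. Let $u_0^n\to u_0$ in $L^2(\Omega;\Hm)$, and let $u^n$ be the solution with datum $u_0^n$ and additive noise $\xi^n$, where either $\xi^n=\xi$ for all $n$, or $\xi^n=\Pi_n\xi$ for all $n$. Then $u^n\to u$ in probability in $C([0,T];\Hm)\cap L^4(0,T;\bb L^4)$ for every $T$.
\end{theorem}

\begin{corollary}\label{cor:reg}
Let $\xi=0$, and let $L:\bb L^2\to\bb L^2$ and $G:\bb L^2\to\ell^2(\bb L^2)$ be Lipschitz.
\begin{enumerate}[(a)]
\item For every $u_0\in\bb L^2$, exactly one adapted process with paths in $L^\infty(0,T;\bb L^2)\cap L^2(0,T;\bb H^2)$ satisfies \eqref{eq:sol} on $[0,T]$.
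\item Assume also the hypotheses of \cite{GST}: $\partial\D$ is $C^4$, $\kappa=\pm1$, $\gamma>0$, $L$ acts pointwise by a Lipschitz function, and $G_k(u)=g_k+\gamma u\times h_k$ with $\sum_k(\n{g_k}2^2+\n{h_k}2^2)<\infty$. Then, for every $u_0\in\Hm$, almost surely $u\in C((0,\infty);\bb H^2)\cap L^2_{\rm loc}((0,\infty);\bb H^4)$.
\end{enumerate}
\end{corollary}

Part (a) answers the uniqueness question of \cite{XZL}, since the Stratonovich correction there can be included in $L$. Write $u(t;x)$ for the solution with datum $x\in\Hm$, $P_t(x,\cdot)$ for its law, and $P_t\varphi(x)=\E\varphi(u(t;x))$.

\begin{theorem}\label{th:inv}
The family $(P_t)$ is a Feller Markov semigroup on $\Hm$ and has an invariant probability measure. Every invariant probability measure $\pi$ satisfies $\int\nl x4^4\,\pi(\mathrm dx)<\infty$.
\end{theorem}

\begin{theorem}\label{th:mix}
In each of the following cases the invariant probability measure $\pi$ is unique, and the stated estimate holds for all $t\ge0$ with some $c,C>0$.
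\begin{enumerate}[(i)]
\item Suppose that $\sum_jq_j^2/(1+\mu_j)\le\sigma^2$ and that $q_1,\dots,q_N$ are nonzero, where $N$ is a sufficiently large integer depending only on $\sigma$ and the data in (A1) and (A2). Then
\[
\sup_{x\in\Hm}\Big|P_t\varphi(x)-\int\varphi\dd\pi\Big|\le Ce^{-ct}\qquad\text{whenever }|\varphi(a)-\varphi(b)|\le1\wedge\n{a-b}{-1}\text{ for all }a,b.
\]
\item Suppose that $\inf_j(1+\mu_j)q_j^2>0$, as is the case for white noise. Then
\[
\sup_{x\in\Hm}\n{P_t(x,\cdot)-\pi}{\rm TV}\le Ce^{-ct}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In (i) one may take $q_j=0$ for $j>N$. Then $\xi$ can be counted among the terms $g_k\dd W_k$, so (i) applies to the model of \cite{GST} below the Curie temperature. The number $N$ depends on the coefficients, and we do not treat forcing on a fixed small set of modes. Nor do we treat noise coefficients that are nonlinear in $\nabla u$, which \cite{BEMO} allows for $d\le2$.
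\end{remark}

\begin{theorem}\label{th:gibbs}
Let $d=1$, $\nu=0$, $L=0$, $G=0$, and $q_j^2=2\vartheta(\lambda_r+\lambda_e\mu_j)$ with $\vartheta>0$. Let $\pi_0$ be the centred Gaussian measure with covariance $\vartheta(I-\Delta)^{-1}$. Then the measure $\pi$ of Theorem~\ref{th:mix}(ii) is
\begin{equation}\label{eq:gibbs}
\pi(\mathrm du)\propto e^{-V(u)/\vartheta}\,\pi_0(\mathrm du),\qquad V(u)=\tfrac14\nl u4^4-\tfrac{1+\kappa}2\nl u2^2 .
\end{equation}
\end{theorem}

\subsection{Auxiliary facts}
Under (A1), $\bb X_2=\{w\in\bb H^2:\partial_{\mathbf n}w=0\}$ with equivalent norms \cite[Chapters 2 and 3]{Gr}. Since $d\le3$, we have $\bb W^{1,4}\subset\bb L^\infty$ and
\begin{equation}\label{eq:GN}
\nl w4\le C\n w0^{1/4}\n w1^{3/4},\qquad \n w{\bb W^{1,4}}\le C\n w1^{1/4}\n w2^{3/4}.
\end{equation}
In particular $\n{Q(v)}{-2}\le C(1+\nl v4)\n v1$ and $\n{Q(v)-Q(w)}{-2}\le C(1+\n v1+\n w1)\n{v-w}1$.

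For $w,v\in\bb H^1$ we have $v\times\partial_iw=w\times\partial_iv-\partial_i(w\times v)$. Integration by parts against $\phi\in\bb X_2$ therefore gives
\begin{equation}\label{eq:polar}
Q(w+v)=Q(w)+Q(v)+K(w,v),
\end{equation}
where
\begin{equation}\label{eq:K}
\ip{K(w,v)}\phi=2\gamma\sum_i\ip{w\times\partial_iv}{\partial_i\phi}+\gamma\ip{w\times v}{\Delta\phi}+\beta_2\ip{w\times\nabla_\nu v}\phi+\beta_2\ip{\nabla_\nu w}{\phi\times v}.
\end{equation}
This formula makes sense for any pair $(w,\nabla_\nu w)\in\bb L^4\times\Hm$. By H\"older's inequality and the bound $\n{\phi\times v}1\le C\n\phi{\bb W^{1,4}}\n v1$,
\begin{equation}\label{eq:Kbound}
|\ip{K(w,v)}\phi|\le C\big(\nl w4+\n{\nabla_\nu w}{-1}\big)\big(\n v1\n\phi{\bb W^{1,4}}+\nl v4\n\phi2\big).
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $X_j$ be independent centred Gaussian vectors in $\bb R^3$ with covariances $\sigma_jI$, where $\sigma_j\le s_j:=q_j^2/(2\alpha_j)$. Put $X^n=\sum_{j\le n}X_je_j$. For every $p\in[2,\infty)$, the sequences $X^n$, $\nabla_\nu X^n$ and $Q(X^n)$ converge in $L^p(\Omega;\bb L^p)$, $L^p(\Omega;\Hm)$ and $L^2(\Omega;\bb X_{-3})$, respectively. The bounds and the convergence are uniform in $(\sigma_j)$.
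\end{lemma}

\begin{proof}
Let $m=1$ if $d=1$, and $m=2$ otherwise. By (A3), $s_j\le C(1+\mu_j)^{-m}$. Point evaluations are uniformly bounded on $\bb X_m$, so
\begin{equation}\label{eq:trace}
\sup_{x\in\D}\sum_j(1+\mu_j)^{-m}e_j(x)^2<\infty,\qquad\text{and hence}\qquad\sum_j(1+\mu_j)^{-m}<\infty .
\end{equation}
For $n'>n$ we have $\E\nl{X^{n'}-X^n}p^p\le C\int_\D(\sum_{j>n}s_je_j^2)^{p/2}$, which tends to $0$ by dominated convergence.

The vector fields $(1+\mu_j)^{-1/2}\nabla e_j$ are orthogonal in $L^2$ and have norm at most $1$. By Bessel's inequality, the rows and columns of the matrix $T_{lj}=(1+\mu_j)^{-1/2}\int_\D e_l\nabla_\nu e_j$ have $\ell^2$ norm at most $\n\nu{L^\infty}$. Now
\[
\E\n{\nabla_\nu(X^{n'}-X^n)}{-1}^2\le C\sum_{j>n}\sum_l\frac{T_{lj}^2}{(1+\mu_l)(1+\mu_j)^{m-1}}\le C\sum_{j>n}\sum_l\big((1+\mu_l)^{-m}+(1+\mu_j)^{-m}\big)T_{lj}^2 .
\]
This is the tail of a convergent series. Gaussian moments are equivalent, so the second assertion follows.

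For a coordinate vector $\mathbf a\in\bb R^3$,
\[
\ip{Q_0(X^n)}{e_l\mathbf a}=\sum_{j,k\le n}c^l_{jk}\,(X_j\times X_k)\cdot\mathbf a,\qquad c^l_{jk}=\int_\D e_j\nabla e_k\cdot(\gamma\nabla e_l+\beta_2\nu e_l).
\]
For two distinct components $i\ne i'$, the random variables $X_j^iX_k^{i'}$, $j,k\ge1$, are orthogonal in $L^2(\Omega)$. Hence
\[
\E\n{Q_0(X^{n'})-Q_0(X^n)}{-3}^2\le C\sum_l(1+\mu_l)^{-3}\sum_{j\vee k>n}s_js_k(c^l_{jk})^2 .
\]
Since $s_k\le C(1+\mu_k)^{-1}$, Bessel's inequality and \eqref{eq:trace} give
\[
\sum_{j,k}s_js_k(c^l_{jk})^2\le C\int_\D\sum_js_je_j^2\,|\gamma\nabla e_l+\beta_2\nu e_l|^2\le C(1+\mu_l).
\]
As $\sum_l(1+\mu_l)^{-2}<\infty$, we again have the tail of a convergent series.
\end{proof}

The lemma applies to $Z(t)$, uniformly in $t\ge0$. It defines progressively measurable limits $\nabla_\nu Z$ and $Q(Z)$. The bound $\E|Z_j(t)-Z_j(s)|^2\le Cs_j(\alpha_j|t-s|)^{1/2}$ gives $\E\n{Z(t)-Z(s)}{-1}^2\le C|t-s|^{1/2}$. By Gaussianity and Kolmogorov's criterion, $Z\in L^2(\Omega;C([0,T];\Hm))$.

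If $y=u-Z$ has paths in $L^2(0,T;\bb H^1)$, then $\Pi_ny\to y$ in that space. By \eqref{eq:polar}, \eqref{eq:Kbound} and Lemma~\ref{lem:gauss},
\begin{equation}\label{eq:Qu}
Q(\Pi_nu)\to Q(Z)+Q(y)+K(Z,y)\quad\text{in probability in }L^1(0,T;\bb X_{-3}).
\end{equation}

For $\delta\in(0,1]$, which is fixed in Lemma~\ref{lem:key}, put
\[
J=(I-\delta\Delta)^{-1},\qquad (v,w)_*=\ip v{Jw},\qquad \n v*^2=(v,v)_* .
\]
Then $\n v{-1}\le\n v*\le\delta^{-1/2}\n v{-1}$ and $\n v*\le\n v0$, and $\Pi_n$ is orthogonal for $(\cdot,\cdot)_*$. The same symbols are used for the induced norm and inner product on $\ell^2(\Hm)$.

\begin{lemma}\label{lem:ito}
Let $y,F_1,F_2,\mathcal G$ be progressively measurable. Assume that almost surely $y\in L^2(0,T;\bb H^1)\cap L^4(0,T;\bb L^4)$, $JF_1\in L^2(0,T;\Hm)$, $JF_2\in L^{4/3}(0,T;\bb L^{4/3})$ and $\mathcal G\in L^2(0,T;\ell^2(\Hm))$. Assume also that, for an $\mathcal F_0$-measurable $y_0\in\Hm$ and almost every $t$,
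\[
y(t)=y_0+\int_0^t(F_1+F_2)\dd s+\sum_k\int_0^t\mathcal G_k\dd W_k .
\]
Then the right-hand side is a continuous $\Hm$-valued version of $y$, and
\[
\mathrm d\n y*^2=\big(2\ip{F_1+F_2}{Jy}+\n{\mathcal G}*^2\big)\dd t+2\sum_k(\mathcal G_k,y)_*\dd W_k .
\]
The same holds up to a stopping time.
\end{lemma}

\begin{proof}
This is \cite[Theorem 2.1]{GS} with $V_1=\bb H^1$, $V_2=\bb L^4$ and pivot space $(\Hm,\n\cdot*)$. The c\`adl\`ag version given there has no jumps, because it is continuous in $\bb X_{-3}$.
\end{proof}

Finally, let $X\ge0$ be continuous and adapted, with $\mathrm dX\le\epsilon\dd t+\mathrm d\cM$ for a process $\epsilon\ge0$. Localisation and Fatou's lemma give
\begin{equation}\label{eq:super}
\max\Big\{\E X(T),\ \sup_{a>0}a\,\Pb\big(\sup_{t\le T}X(t)\ge a\big)\Big\}\le\E X(0)+\E\int_0^T\epsilon\dd t .
\end{equation}

\section{Faedo--Galerkin Approximation}\label{sec:gal}

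By \eqref{eq:Qu}, the process $u=Z+y$ satisfies \eqref{eq:sol} if and only if
\begin{equation}\label{eq:y}
\mathrm dy=F(t,y)\dd t+\sum_kG_k(Z+y)\dd W_k,\qquad y(0)=u_0,
\end{equation}
where $F=F_1+F_2$ and
\[
F_1(t,y)=-Ay+Q(Z),\qquad F_2(t,y)=M\big((1+\kappa)u-f(u)\big)+Q(y)+K(Z,y)+L(u).
\]
The map $F(t,\cdot):\bb H^1\to\bb X_{-3}$ is continuous. For use in Section~\ref{sec:mix}, we allow $L=L(t,u)$ to be progressively measurable in this section and in the existence part of the next. It is then assumed to have a deterministic Lipschitz constant and to satisfy $\E\int_0^T\n{L(t,0)}{-1}^2\dd t<\infty$.

The next lemma is the central estimate of the paper.

\begin{lemma}\label{lem:key}
There are $\delta\in(0,1]$ and $c,C>0$, depending only on the data in (A1), such that for all $u\in\bb L^4$ and $v\in\bb H^1$,
\begin{equation}\label{eq:key}
\ip{Av}{Jv}+\ip{f(u+v)-f(u)}{MJv}-\ip{Q_0(v)}{Jv}\ge c\,\cE(v)-C\nl u4^2\n v{-1}\nl v4 .
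\end{equation}
\end{lemma}

\begin{proof}
In this proof, constants depend on $\delta$ only when written $C_\delta$. Put
\[
\psi=Jv\in\bb X_3,\qquad z=v-\psi=-\delta\Delta\psi,\qquad\text{so that}\qquad M\psi=\lambda_r\psi+\lambda_e\delta^{-1}z,
\]
and define
\[
\cD=\ip{Av}\psi+\lambda_r\nl\psi4^4+\lambda_e\nl{|\psi||\nabla\psi|}2^2+\frac{\lambda_e}{4\delta}\nl z4^4 .
\]
We have
\[
\ip{Av}\psi\ge c\sum_j\frac{(1+\mu_j)^2}{1+\delta\mu_j}|v_j|^2,\qquad \nl{\nabla z}2^2=\sum_j\frac{\delta^2\mu_j^3}{(1+\delta\mu_j)^2}|v_j|^2\le\delta\sum_j\frac{\mu_j^2}{1+\delta\mu_j}|v_j|^2 .
\]
Consequently
\begin{equation}\label{eq:D}
\cE(v)+\nl\psi4^4+\nl{|\psi||\nabla\psi|}2^2+\delta^{-1}\nl z4^4+\delta^{-1}\nl{\nabla z}2^2\le C\cD .
\end{equation}
In particular $\n\psi2\le\n\psi0+\delta^{-1}\n z0\le C\delta^{-3/4}\cD^{1/4}$. By \eqref{eq:GN} and interpolation,
\[
\nl{\nabla\psi}4\le C\n\psi0^{1/8}\n\psi2^{7/8}\le C\delta^{-21/32}\cD^{1/4}.
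\]

We first estimate $Q_0$. Since $(v\times\partial_i\psi)\cdot\partial_i\psi=0$ and $(\psi\times\nabla_\nu v)\cdot\psi=0$,
\[
\ip{Q_0(v)}\psi=\gamma\sum_i\ip{(\psi+z)\times\partial_iz}{\partial_i\psi}+\beta_2\ip{z\times\nabla_\nu v}\psi .
\]
Therefore
\begin{align}
|\ip{Q_0(v)}\psi|&\le C\nl{\nabla z}2\big(\nl{|\psi||\nabla\psi|}2+\nl z4\nl{\nabla\psi}4\big)+C\nl z4\n v1\nl\psi4\notag\\
&\le C\big(\delta^{1/2}+\delta^{1/2+1/4-21/32}+\delta^{1/4}\big)\cD\le C\delta^{3/32}\cD .\label{eq:Q0}
\end{align}

For the cubic term, write
\[
f(u+v)-f(u)=f(\psi)+g+\mathcal R,\qquad g=f(u+\psi+z)-f(u+\psi),\qquad \mathcal R=f(u+\psi)-f(u)-f(\psi).
\]
Integration by parts gives $\ip{f(\psi)}{M\psi}\ge\lambda_r\nl\psi4^4+\lambda_e\nl{|\psi||\nabla\psi|}2^2$. For $a,b\in\bb R^3$,
\[
(f(a)-f(b))\cdot(a-b)=\tfrac12(|a|^2+|b|^2)|a-b|^2+\tfrac12(|a|^2-|b|^2)^2\ge\tfrac14|a-b|^4,
\]
so $\ip gz\ge\frac14\nl z4^4$. The bound $|g|\le C(|u|^2+|\psi|^2+|z|^2)|z|$ and \eqref{eq:D} give
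\[
|\ip g\psi|\le C\delta^{1/4}\cD+C\nl u4^2\nl\psi4\nl z4 .
\]
Finally, $|\mathcal R|\le3|u|^2|\psi|+3|u||\psi|^2$. With $S=\nl\psi4+\nl z4\le C\cD^{1/4}$, we obtain
\[
|\ip{\mathcal R}{M\psi}|\le C_\delta\nl u4^2\nl\psi4S+C_\delta\nl u4\nl\psi4\cD^{1/2}\le\tfrac14\cD+C_\delta\nl u4^2\nl\psi4S .
\]
Together with \eqref{eq:Q0}, these bounds show that the left-hand side of \eqref{eq:key} is at least
\[
\big(\tfrac34-C\delta^{3/32}\big)\cD-C_\delta\nl u4^2\nl\psi4S .
\]
Choose $\delta$ with $C\delta^{3/32}\le\frac14$. It remains to use \eqref{eq:D}, $\nl\psi4\le C_\delta\n v{-1}$ and $S\le C_\delta\nl v4$.
\end{proof}

From now on $\delta$ is fixed, and constants may depend on it. Let
\[
\zeta(t)=1+\nl Z4^8+\n{\nabla_\nu Z}{-1}^8+\n{Q(Z)}{-3}^2+\n{L(t,0)}{-1}^2 .
\]
By Lemma~\ref{lem:gauss}, $\E\int_0^T\zeta\dd t<\infty$. If $L$ is as in (A2), then $\sup_t\E\zeta(t)<\infty$.

\begin{proposition}\label{pro:mono}
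There are constants $c_0,c_1,C>0$, independent of $(q_j)$, such that with
\[
\rho(t,y)=C\big(1+\cE(y)+\nl Z4^4+\n{\nabla_\nu Z}{-1}^4\big)^{8/9}
\]
the following hold for all $y,v\in\bb H^1$:
\begin{gather}
2\ip{F(t,y+v)-F(t,y)}{Jv}+2\n{G(Z+y+v)-G(Z+y)}*^2+c_0\cE(v)\le\rho(t,y)\n v*^2,\label{eq:mono}\\
\n{JF_1(t,y)}{-1}^2+\nl{JF_2(t,y)}{4/3}^{4/3}+\n{G(Z+y)}*^4\le C\big(\zeta+\cE(y)\big),\label{eq:growth}\\
2\ip{F(t,y)}{Jy}+\n{G(Z+y)}*^2+c_1\cE(y)\le C\zeta .\label{eq:coer}
\end{gather}
\end{proposition}

\begin{proof}
Put $u=Z+y$, $\psi=Jv$, $a=\n v{-1}$ and $b=\n v1\ge a$. By \eqref{eq:GN} and $\n v0^2\le ab$,
\[
\n\psi1+\nl\psi4\le Ca,\quad \n\psi2\le Ca^{1/2}b^{1/2},\quad \n\psi{\bb W^{1,4}}\le Ca^{5/8}b^{3/8},\quad \nl v4\le Ca^{1/8}b^{7/8}.
\]
By \eqref{eq:polar},
\begin{align*}
F(t,y+v)-F(t,y)={}&-Av-M\big(f(u+v)-f(u)\big)+Q_0(v)+K(Z,v)+K(y,v)\\
&+(1+\kappa)Mv+\beta_1\nabla_\nu v+L(u+v)-L(u).
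\end{align*}
We pair this with $\psi$. By Lemma~\ref{lem:key}, the first three terms contribute at most $-c\,\cE(v)+C\nl u4^2a^{9/8}b^{7/8}$. By \eqref{eq:Kbound},
\[
|\ip{K(Z,v)}\psi|\le C\big(\nl Z4+\n{\nabla_\nu Z}{-1}\big)a^{5/8}b^{11/8}.
\]
For $K(y,v)$ we bound the first three terms of \eqref{eq:K} in the same way, and the last by $C\n y1\nl\psi4\nl v4$. This gives
\[
|\ip{K(y,v)}\psi|\le C\nl y4a^{5/8}b^{11/8}+C\n y1a^{9/8}b^{7/8}.
\]
The remaining terms, and also $\n{G(u+v)-G(u)}*^2$, are at most $C(ab+\nl v4^2)\le Ca^{1/4}b^{7/4}$. By Young's inequality, the sum of all these error terms is at most
\[
\varepsilon b^2+C_\varepsilon\Big(1+\big(\nl Z4+\n{\nabla_\nu Z}{-1}+\nl y4\big)^{16/5}+\big(\nl u4^2+\n y1\big)^{16/9}\Big)a^2
\]
for every $\varepsilon>0$. This proves \eqref{eq:mono}.

The operator $MJ$ is a linear combination of $I$ and $J$. It is therefore bounded on $\bb L^4$ and, by duality, on $\bb L^{4/3}$. Also $J$ maps $\bb X_{-2}$ into $\bb L^2$. Hence
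\[
\nl{JF_2}{4/3}\le C\Big(1+\nl u4^3+\n{L(t,0)}{-1}+\big(1+\nl y4+\nl Z4+\n{\nabla_\nu Z}{-1}\big)\n y1\Big).
\]
Moreover $\n{JF_1}{-1}\le C(\n y1+\n{Q(Z)}{-3})$ and $\n{G(u)}*\le C(1+\nl u4)$. Young's inequality gives \eqref{eq:growth}.

Now apply \eqref{eq:mono} with $(0,y)$ in place of $(y,v)$. Since $\rho(t,0)\le C\zeta^{1/2}$, estimate \eqref{eq:growth} yields
\[
2\ip{F(t,y)}{Jy}+c_0\cE(y)\le C\zeta^{1/2}\n y1+C\zeta^{3/4}\nl y4+C\zeta^{1/2}\nl y4^2 .
\]
Adding $\n{G(u)}*^2\le C(\zeta+\cE(y))^{1/2}$ and using Young's inequality, we obtain \eqref{eq:coer}.
\end{proof}

The Galerkin approximation $y_n\in\bb V_n$ is defined by
\begin{equation}\label{eq:gal}
\mathrm dy_n=\Pi_nF(t,y_n)\dd t+\sum_{k\le n}\Pi_nG_k(Z+y_n)\dd W_k,\qquad y_n(0)=\Pi_nu_0 .
\end{equation}
By Proposition~\ref{pro:mono}, its coefficients are continuous in $y_n$, locally bounded, locally monotone and coercive, with adapted time-integrable constants. Such a finite-dimensional equation has a unique global solution \cite[Theorem 3.1.1]{LR15}.

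\begin{proposition}\label{pro:gal}
For all $n$,
\[
\E\sup_{t\le T}\n{y_n(t)}*^2+\E\int_0^T\cE(y_n)\dd t\le C\Big(\E\n{u_0}*^2+\E\int_0^T\zeta\dd t\Big).
\]
\end{proposition}

\begin{proof}
It\^o's formula and \eqref{eq:coer} give $\mathrm d\n{y_n}*^2+c_1\cE(y_n)\dd t\le C\zeta\dd t+\mathrm d\cM$. The bound on the integral follows from \eqref{eq:super}. By \eqref{eq:growth},
\[
\mathrm d\langle\cM\rangle\le4\n{y_n}*^2\n{G(Z+y_n)}*^2\dd t\le C(\zeta+\cE(y_n))\dd t .
\]
The Burkholder--Davis--Gundy (BDG) inequality now bounds the supremum.
\end{proof}

\section{Proof of Theorem~\ref{th:exist}: Existence of a Global Solution}

Fix $T$ and let $\Omega_T=\Omega\times(0,T)$, with the progressive $\sigma$-algebra. We omit $t$ from $F$ and write $\mathcal G(y)=G(Z+y)$. By Proposition~\ref{pro:gal} and \eqref{eq:growth}, along a subsequence,
\begin{gather*}
y_n\rightharpoonup y\ \text{ in }L^2(\Omega_T;\bb H^1)\cap L^4(\Omega_T;\bb L^4),\qquad \mathcal G(y_n)\rightharpoonup\bar{\mathcal G}\ \text{ in }L^2(\Omega_T;\ell^2(\Hm)),\\
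JF_1(y_n)\rightharpoonup J\bar F_1\ \text{ in }L^2(\Omega_T;\Hm),\qquad JF_2(y_n)\rightharpoonup J\bar F_2\ \text{ in }L^{4/3}(\Omega_T;\bb L^{4/3}).
\end{gather*}
Put $\bar F=\bar F_1+\bar F_2$. Lebesgue and It\^o integrals are bounded linear maps, hence weakly continuous. Testing \eqref{eq:gal} against basis functions, we find
\[
y(t)=u_0+\int_0^t\bar F\dd s+\sum_k\int_0^t\bar{\mathcal G}_k\dd W_k\quad\text{a.e. in }\Omega_T .
\]
We take the continuous version given by Lemma~\ref{lem:ito}. The same testing shows that $y_n(T)\rightharpoonup y(T)$ in $L^2(\Omega;\Hm)$. Lemma~\ref{lem:ito} and the BDG inequality give $\E\sup_{t\le T}\n{y(t)}*^2<\infty$.

It remains to identify $\bar F$ and $\bar{\mathcal G}$. Let $\rho=\rho(t,y(t))$ and $r(t)=\int_0^t\rho\dd s<\infty$. By It\^o's formula,
\begin{align}
\E e^{-r(T)}\n{y(T)}*^2-\E\n{u_0}*^2&=\E\int_0^Te^{-r}\big(2\ip{\bar F}{Jy}+\n{\bar{\mathcal G}}*^2-\rho\n y*^2\big)\dd t,\label{eq:lim}\\
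\E e^{-r(T)}\n{y_n(T)}*^2-\E\n{u_0}*^2&\le\E\int_0^Te^{-r}\big(2\ip{F(y_n)}{Jy_n}+\n{\mathcal G(y_n)}*^2-\rho\n{y_n}*^2\big)\dd t.\label{eq:app}
\end{align}
The stochastic integrals have mean zero, by the BDG inequality and the moment bounds above. Apply \eqref{eq:mono} with $v=y_n-y$. It shows that the bracket in \eqref{eq:app} is at most $-c_0\cE(y_n-y)+I_n$, where
\[
I_n=2\ip{F(y_n)-F(y)}{Jy}+2\ip{F(y)}{Jy_n}+2(\mathcal G(y_n),\mathcal G(y))_*-\n{\mathcal G(y)}*^2-2\rho\,(y_n,y)_*+\rho\n y*^2 .
\]
Since $\int_0^Te^{-r}\rho\dd t\le1$, the sequence $y_n$ is bounded in $L^2(e^{-r}\rho\dd t\dd\Pb;\Hm)$, and $y$ belongs to this space. Bounded test functions supported where $\rho$ is bounded are dense there, so $y_n\rightharpoonup y$ in this space too. Therefore
\[
\E\int_0^Te^{-r}I_n\dd t\to\E\int_0^Te^{-r}\big(2\ip{\bar F}{Jy}+\n{\bar{\mathcal G}}*^2-\n{\bar{\mathcal G}-\mathcal G(y)}*^2-\rho\n y*^2\big)\dd t .
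\]
Comparing with \eqref{eq:lim}, we get
\[
\limsup_{n\to\infty}\Big(\E e^{-r(T)}\n{y_n(T)}*^2+c_0\E\int_0^Te^{-r}\cE(y_n-y)\dd t\Big)\le\E e^{-r(T)}\n{y(T)}*^2 .
\]
By weak lower semicontinuity of the first term, the second tends to $0$. Along a further subsequence, $y_n\to y$ in $\bb H^1$ almost everywhere in $\Omega_T$. By continuity, $F(y_n)\to F(y)$ in $\bb X_{-3}$ and $\mathcal G(y_n)\to\mathcal G(y)$ almost everywhere. Weak and almost everywhere limits agree, so $\bar F=F(y)$ and $\bar{\mathcal G}=\mathcal G(y)$.

Thus $u=Z+y$ is a solution on $[0,T]$. Solutions for different $T$ agree by the uniqueness proved in the next section, which does not use existence. The proof of Proposition~\ref{pro:gal}, applied to $y$ through Lemma~\ref{lem:ito}, gives \eqref{eq:energy}.

Finally, let $L$ be as in (A2). By Lemma~\ref{lem:ito} and \eqref{eq:coer}, the function $\mathsf e(t)=\E\n{y(t)}*^2$ is absolutely continuous and
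\[
\mathsf e'+c_1\E\,\cE(y)\le C .
\]
Jensen's inequality gives $\E\,\cE(y)\ge c\,\mathsf e^2$. Comparison with the ordinary differential equation $\mathsf e'+c\,\mathsf e^2=C$ yields $\mathsf e(t)\le C(1+t^{-1})$, whatever the value of $\mathsf e(0)$. Integrating the differential inequality over $(t,t+1)$ and adding the bounds on $Z$, we obtain \eqref{eq:down}. \qed

\section{Proof of Theorem~\ref{th:unique}: Pathwise Uniqueness and Stability}

Let $u$ and $\tilde u$ be solutions with forcings $\ell$ and $\tilde\ell$. Put $v=\tilde u-u$, $\rho=\rho(t,u-Z)$ and $r(t)=\int_0^t\rho\dd s$, which is almost surely finite. By \eqref{eq:growth}, Lemma~\ref{lem:ito} applies to $v$, and \eqref{eq:mono} gives
\begin{equation}\label{eq:stab}
\mathrm d\n v*^2+c_0\cE(v)\dd t\le\big(\rho\n v*^2+2\ip{\tilde\ell-\ell}{Jv}\big)\dd t+\mathrm d\cM .
\end{equation}
Note that $\rho$ involves only one of the two solutions.

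\begin{proof}[Proof of Theorem~\ref{th:unique}]
If $\ell=\tilde\ell=0$ and $v(0)=0$, then \eqref{eq:super} applied to $e^{-r}\n v*^2$ gives $v=0$. The same argument shows that two processes which solve the equation up to a stopping time agree up to that time.

For the second assertion, let $Z^n$, $F^n$ and $\rho^n$ be the objects associated with $\xi^n$. Thus $Z^n$ is $Z$ or $\Pi_nZ$. Put $y=u-Z$, $v_n=u^n-Z^n-y$ and $r_n(t)=\int_0^t\rho^n(s,y(s))\dd s$. By Lemma~\ref{lem:gauss} and \eqref{eq:energy}, $\sup_n\E r_n(T)<\infty$. We split
\[
F^n(y+v_n)-F(y)=\big(F^n(y+v_n)-F^n(y)\big)+\big(F^n(y)-F(y)\big),
\]
and split the noise coefficient in the same way. Inequality \eqref{eq:mono} for $F^n$ and Young's inequality give
\[
\mathrm d\n{v_n}*^2+\tfrac{c_0}2\cE(v_n)\dd t\le\big(\rho^n(t,y)\n{v_n}*^2+\epsilon_n\big)\dd t+\mathrm d\cM,
\]
where
\[
\epsilon_n=C\Big(\n{Q(Z^n)-Q(Z)}{-3}^2+\nl{JF^n_2(y)-JF_2(y)}{4/3}^{4/3}+\nl{Z^n-Z}4^2\Big).
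\]
By Lemma~\ref{lem:gauss}, \eqref{eq:Kbound}, \eqref{eq:energy} and H\"older's inequality, $\E\int_0^T\epsilon_n\dd t\to0$. Apply \eqref{eq:super} to
\[
e^{-r_n(t)}\n{v_n(t)}*^2+\frac{c_0}2\int_0^te^{-r_n}\cE(v_n)\dd s .
\]
Since $r_n(T)$ is bounded in probability, $\sup_{t\le T}\n{v_n}*^2+\int_0^T\cE(v_n)\dd t\to0$ in probability. Finally, $Z^n\to Z$ in probability in $L^4(0,T;\bb L^4)$ by Lemma~\ref{lem:gauss}, and in $C([0,T];\Hm)$ because the paths of $Z$ are compact in $\Hm$.
\end{proof}

Theorem~\ref{th:exist} applies in particular on the canonical space of $(W,B)$. By pathwise uniqueness, $u(\cdot;x)$ is therefore a Borel function of the noise, and its law does not depend on the stochastic basis.

For $s\ge0$, the stochastic convolution of the shifted noise is $Z(s+t)-e^{-tA}Z(s)$, and $t\mapsto e^{-tA}Z(s)$ belongs to $L^2(0,T;\bb H^1)$. Hence $u(s+\cdot)$ is the solution for the shifted noise with datum $u(s)$. Approximating $u(s)$ by simple random variables and using Theorem~\ref{th:unique}, we obtain the Markov property.

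\begin{proof}[Proof of Corollary~\ref{cor:reg}]
By \eqref{eq:GN}, $\nl u4^4\le C\n u0^{5/2}\n u{\bb H^2}^{3/2}$. A process as in (a) thus lies in $L^4(0,T;\bb L^4)$. It is bounded in $\bb L^2$ and continuous in $\bb X_{-4}$, hence continuous in $\Hm$. It is therefore a solution in the sense of Definition~\ref{def:sol}, and uniqueness follows.

For $w\in\bb V_n$ we have $\ip{Q_0(w)}w=0$, $\ip{f(w)}{Mw}\ge\lambda_r\nl w4^4$ and $\ip{Aw}w\ge c\n w2^2$. The other terms in the $\bb L^2$ balance for \eqref{eq:gal} are at most $C(1+\n w1^2)$. By interpolation,
\[
\mathrm d\n{y_n}0^2+c\big(\n{y_n}2^2+\nl{y_n}4^4\big)\dd t\le C\dd t+\mathrm d\cM,\qquad \mathrm d\langle\cM\rangle\le C(1+\n{y_n}0^4)\dd t .
\]
If $u_0\in\bb L^2$, the proof of Proposition~\ref{pro:gal} bounds $\E\sup_{t\le T}\n{y_n}0^2+\E\int_0^T\n{y_n}2^2\dd t$ uniformly in $n$. Fatou's lemma gives the regularity required in (a).

For $u_0\in\Hm$, the proof of \eqref{eq:down} gives $\E\int_t^{t+1}\n{y_n}2^2\dd s\le C(1+t^{-1})$, and this bound passes to $u$. Hence, for almost every $s>0$, $u(s)\in\bb X_2$ almost surely. Under the hypotheses of (b), \cite[Theorems 2.2 and 2.3]{GST} provide, for each datum in $\bb X_2$, a solution with paths in $C([0,T];\bb H^2)\cap L^2(0,T;\bb H^4)$. By Theorem~\ref{th:unique} it coincides with ours. The Markov property at a sequence of times $s\downarrow0$ proves (b).
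\end{proof}

\section{Proof of Theorem~\ref{th:inv}: Existence of Invariant Measures}

The Markov property was shown above, and the Feller property follows from Theorem~\ref{th:unique}. Let $\pi_T=T^{-1}\int_1^{T+1}P_t(0,\cdot)\dd t$. By \eqref{eq:down}, $\int\nl x4^4\,\pi_T(\mathrm dx)\le C$ for $T\ge1$. Closed balls of $\bb L^4$ are compact in $\Hm$, so the family $(\pi_T)$ is tight. The Krylov--Bogoliubov theorem gives an invariant measure. If $\pi$ is any invariant probability measure, then by \eqref{eq:down},
\[
\int\nl x4^4\,\pi(\mathrm dx)=\int\E\int_1^2\nl{u(t;x)}4^4\dd t\,\pi(\mathrm dx)\le C .\qed
\]

\section{Proof of Theorem~\ref{th:mix}: Exponential Mixing}\label{sec:mix}

For a continuous function $\sd:\Hm\times\Hm\to[0,1]$, not necessarily symmetric, let $\cW_\sd(\pi_1,\pi_2)$ be the infimum of $\int\sd$ over all couplings of $\pi_1$ and $\pi_2$. Write $\cW_t(x,\tilde x)=\cW_\sd(P_t(x,\cdot),P_t(\tilde x,\cdot))$. By convexity of the optimal cost \cite[Theorem 4.8]{Vi}, every coupling $\varsigma$ of $\pi_1$ and $\pi_2$ satisfies
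\begin{equation}\label{eq:convex}
\cW_\sd(\pi_1P_t,\pi_2P_t)\le\int\cW_t\dd\varsigma .
\end{equation}
By \eqref{eq:down}, there is a ball $\mathcal B\subset\Hm$ such that
\begin{equation}\label{eq:ball}
P_1(x,\mathcal B)\ge\tfrac12\quad\text{for all }x\in\Hm .
\end{equation}

\begin{lemma}\label{lem:gir}
Let $u=u(\cdot;x)$. Let $\tilde u$ be a solution on $[0,T]$ with datum $\tilde x$ and forcing $\sum_jq_je_j\omega_j$, where the $\omega_j$ are progressively measurable and $\Gamma:=\int_0^T\sum_j|\omega_j|^2\dd t<\infty$ almost surely. Put $\sd_T=\sd(u(T),\tilde u(T))$.
\begin{enumerate}[(a)]
\item $\cW_T(x,\tilde x)\le\E\,\sd_T+C_0\E\,\Gamma^{1/2}$, where $C_0\ge1$ is universal.
\item If $\Pb(\Gamma<\Gamma_0,\ \sd_T\le\frac12)\ge\frac12$ for a constant $\Gamma_0$, then $\cW_T(x,\tilde x)\le1-\varepsilon$ with $\varepsilon=\frac18\exp(-\frac12\Gamma_0-2\sqrt{\Gamma_0})$.
\end{enumerate}
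\end{lemma}

\begin{proof}
Fix $\Gamma_0>0$. Let $\tau$ be the first time at which $\int_0^t\sum_j|\omega_j|^2\dd s$ reaches $\Gamma_0$, or $\tau=T$ if there is no such time in $[0,T]$. Put
\[
\mathfrak m=\sum_j\int_0^\tau\omega_j\cdot\mathrm dB_j,\qquad \Upsilon=\exp\big(-\mathfrak m-\tfrac12(\Gamma\wedge\Gamma_0)\big),\qquad\tilde\Pb=\Upsilon\,\Pb .
\]
By Girsanov's theorem, $W_k$ and $\tilde B_j=B_j+\int_0^{\cdot\wedge\tau}\omega_j\dd s$ are independent Wiener processes under $\tilde\Pb$. Let $\hat u$ be the solution with datum $\tilde x$ driven by them. Under $\tilde\Pb$, the law of $\hat u(T)$ is $P_T(\tilde x,\cdot)$.

By (A3), the forcing lies in $L^2(0,T;\Hm)$. The new stochastic convolution therefore differs from $Z$ by an element of $L^2(0,T;\bb H^1)$. The limit defining $Q(\tilde u)$ is unaffected by an equivalent change of measure. Hence $\tilde u$ is a solution for the new noise on $[0,\tau]$, and uniqueness gives $\hat u(T)=\tilde u(T)$ on $\{\Gamma<\Gamma_0\}$.

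Let $\chi=\mathbf 1_{\{\Gamma<\Gamma_0\}}(1\wedge\Upsilon)$. The measure $\chi\Pb$ is dominated by both $\Pb$ and $\tilde\Pb$. Its image under $(u(T),\tilde u(T))$ has marginals dominated by $P_T(x,\cdot)$ and $P_T(\tilde x,\cdot)$, so it can be completed to a coupling. Thus
\[
\cW_T(x,\tilde x)\le\E[\chi\,\sd_T]+1-\E\chi .
\]
For (a), take $\Gamma_0=1$. Then $1-\chi\le|\mathfrak m|+\frac32\Gamma^{1/2}$, and $\E|\mathfrak m|\le C\,\E\Gamma^{1/2}$ by the BDG inequality. For (b), Chebyshev's inequality gives $\Pb(\mathfrak m>2\sqrt{\Gamma_0})\le\frac14$. Hence $\chi(1-\sd_T)\ge4\varepsilon$ with probability at least $\frac14$.
\end{proof}

In both proofs below, the forcing is a bounded linear feedback of $v=\tilde u-u$. The process $\tilde u$ exists because such a feedback can be included in the random map $L(t,\cdot)$ of Section~\ref{sec:gal}. We then use \eqref{eq:stab} with the original $L$, so its constants do not depend on the feedback.

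\begin{proof}[Proof of Theorem~\ref{th:mix}(i)]
Here $\E\n{Z(t)}1^2\le C\sigma^2$, so $Z$ has paths in $L^2(0,T;\bb H^1)$. The solution is therefore unchanged if we regard $\xi$ as part of the noise $\sum_kG_k\dd W_k$. We use Proposition~\ref{pro:mono} in this form, that is, with $Z=0$. Until $N$ has been chosen, constants depend on $(q_j)$ only through $\sigma$.

By \eqref{eq:coer} and \eqref{eq:growth}, the process $u=u(\cdot;x)$ satisfies
\[
\mathrm d\n u*^2+c_1\cE(u)\dd t\le C\dd t+\mathrm d\cM,\qquad\mathrm d\langle\cM\rangle\le C'(1+\cE(u))\dd t .
\]
Let $\eta=c_1/(2C')$. Since $\exp(2\eta\cM-2\eta^2\langle\cM\rangle)$ is a supermartingale,
\[
\E\exp\Big(2\eta\n{u(t)}*^2+\eta c_1\int_0^t\cE(u)\dd s\Big)\le\exp\big(2\eta\n x*^2+Ct\big).
\]
The exponent $8/9$ in $\rho$ is less than $1$, so $\rho\le\eta c_1\cE(u)+C$. Hence, for some $C_1>0$,
\begin{equation}\label{eq:exp}
\E\exp\big(2\eta\n{u(t)}*^2+r(t)\big)\le\exp\big(2\eta\n x*^2+2C_1t\big).
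\end{equation}

Put $k=2C_1+1$ and choose $N$ with $c_0(1+\mu_{N+1})\ge4k$. Let $\tilde u$ be the solution with datum $\tilde x$ and forcing $-k\Pi_Nv$. Then $\omega_j=-kv_j/q_j$ for $j\le N$, and $\omega_j=0$ otherwise. We have
\[
-2k\n{\Pi_Nv}*^2\le-2k\n v*^2+\frac{2k}{1+\mu_{N+1}}\n v1^2\le-2k\n v*^2+\frac{c_0}2\n v1^2 .
\]
By \eqref{eq:stab} and \eqref{eq:super},
\[
\E\Big[e^{2kt-r(t)}\n{v(t)}*^2+\frac{c_0}2\int_0^te^{2ks-r(s)}\n v1^2\dd s\Big]\le\n{x-\tilde x}*^2 .
\]
Define $\theta(x,\tilde x)=e^{\eta\n x*^2}\n{x-\tilde x}*$. The cost of the forcing on $[0,t]$ satisfies $\Gamma_t\le Ce^{r(t)}\int_0^te^{-r}\n v1^2\dd s$. The Cauchy--Schwarz inequality and \eqref{eq:exp} give
\begin{equation}\label{eq:fp}
\E\,\theta(u(t),\tilde u(t))\le e^{-(C_1+1)t}\theta(x,\tilde x),\qquad\E\,\Gamma_t^{1/2}\le C_2e^{C_1t}\theta(x,\tilde x),
\end{equation}
where $C_2\ge1$ depends on $q_1,\dots,q_N$ but not on $t$. Now choose $T\ge1$ so large that
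\[
4C_0C_2e^{C_1-T}\sup_{\mathcal B\times\mathcal B}\theta\le\tfrac18,\qquad\text{and put}\qquad\Lambda=4C_0C_2e^{C_1(T+1)},\qquad\sd=1\wedge\Lambda\theta .
\]
If $\sd(x,\tilde x)<1$, then Lemma~\ref{lem:gir}(a) and \eqref{eq:fp} give
\[
\cW_{T+1}(x,\tilde x)\le\big(e^{-2}+\tfrac14\big)\Lambda\theta(x,\tilde x)\le\tfrac12\sd(x,\tilde x).
\]
If $x,\tilde x\in\mathcal B$, then \eqref{eq:fp} gives $\E\,\sd_T\le\frac18$, so $\Pb(\sd_T>\frac12)\le\frac14$. It also gives $\Pb(\Gamma_T\ge\Gamma_0)\le\frac14$ for some $\Gamma_0$ independent of $x,\tilde x\in\mathcal B$. By Lemma~\ref{lem:gir}(b), $\cW_T\le1-\varepsilon$ on $\mathcal B\times\mathcal B$. Using \eqref{eq:ball} and \eqref{eq:convex} with the product coupling at time $1$, we get $\cW_{T+1}\le1-\varepsilon/4$ everywhere.

The two bounds together show that $\cW_{T+1}\le(1-\varepsilon/4)\,\sd$. Iterating with \eqref{eq:convex}, we obtain for every invariant $\pi$ and every $x$
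\[
\cW_\sd(P_t(x,\cdot),\pi)\le(1-\varepsilon/4)^{\lfloor t/(T+1)\rfloor}.
\]
Since $\sd(a,b)\ge1\wedge\n{a-b}{-1}$, the stated estimate and the uniqueness of $\pi$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mix}(ii)]
Let $x,\tilde x\in\mathcal B$ and $h\in(0,1)$. Let $\tilde u$ be the solution on $[0,1]$ with datum $\tilde x$ and forcing $-v/(1+h-t)$. By the lower bound on $q_j^2$, its cost satisfies
\[
\Gamma\le C\int_0^1(1+h-t)^{-2}\n v1^2\dd t .
\]
Multiply \eqref{eq:stab} by $e^{-r(t)}(1+h-t)^{-2}$. The derivative of this weight cancels both $\rho\n v*^2$ and the forcing term. By \eqref{eq:super}, the random variable
\[
X=h^{-2}e^{-r(1)}\n{v(1)}*^2+c_0\int_0^1e^{-r}(1+h-t)^{-2}\n v1^2\dd t
\]
satisfies $\E X\le\n{x-\tilde x}*^2$. By \eqref{eq:energy}, $\E r(1)$ is bounded for $x\in\mathcal B$. Hence $\Pb(X+r(1)\le C)\ge\frac12$ for a constant $C$ independent of $x,\tilde x$ and $h$. On this event,
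\[
\Gamma<\Gamma_0\qquad\text{and}\qquad\n{v(1)}*\le C'h,
\]
where $\Gamma_0$ and $C'$ are also independent of $x,\tilde x$ and $h$.

Let $\varphi:\Hm\to[0,1]$ be Lipschitz, and put $\sd(a,b)=|\varphi(a)-\varphi(b)|$. For $h$ small enough, Lemma~\ref{lem:gir}(b) applies and gives
\[
|P_1\varphi(x)-P_1\varphi(\tilde x)|\le1-\varepsilon\qquad(x,\tilde x\in\mathcal B),
\]
with $\varepsilon$ independent of $\varphi$. By approximation in $L^1(P_1(x,\cdot)+P_1(\tilde x,\cdot))$, this extends to all Borel functions $\varphi:\Hm\to[0,1]$. By \eqref{eq:ball}, the oscillation of $P_2\varphi$ over $\Hm$ is then at most $1-\varepsilon/4$. Iteration shows that the oscillation of $P_t\varphi$ is at most $(1-\varepsilon/4)^{\lfloor t/2\rfloor}$. Integrating against an invariant measure completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:gibbs}: The Gibbs Measure}

By Theorem~\ref{th:mix}(ii), it suffices to show that the measure $\pi$ defined by \eqref{eq:gibbs} is invariant. Here $s_j=\vartheta/(1+\mu_j)$, so Lemma~\ref{lem:gauss} applies to $\pi_0$. Let $\pi_n(\mathrm dU)\propto e^{-V(\Pi_nU)/\vartheta}\pi_0(\mathrm dU)$. Since $V$ is bounded below and $\Pi_nU\to U$ in $L^4(\pi_0;\bb L^4)$, we have $\pi_n\le C\pi_0$, and $\pi_n\to\pi$ in total variation.

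On $\bb V_n$, put $\Phi_n(w)=\frac12\n w1^2+V(w)$ and $H_n(w)=\Delta w+\kappa w-\Pi_nf(w)$. Then $-H_n$ is the $\bb L^2$ gradient of $\Phi_n$. Consider the equation
\begin{equation}\label{eq:Un}
\mathrm dU=\big(-AU+\mathcal N_n(U)\big)\dd t+\mathrm d\xi,\qquad\mathcal N_n(U)=\Pi_n\Big(M\big((1+\kappa)w-f(w)\big)-\gamma w\times H_n(w)\Big),
\end{equation}
where $w=\Pi_nU$. The modes $j>n$ are independent Ornstein--Uhlenbeck processes, which preserve their $\pi_0$-marginals. The remaining modes solve
\[
\mathrm dw=\big(MH_n(w)-\gamma\Pi_n(w\times H_n(w))\big)\dd t+\Pi_n\dd\xi,
\]
where the noise has covariance $2\vartheta M$.

The vector field $\Pi_n(w\times H_n(w))$ is orthogonal to $H_n(w)$, and it is divergence free. Indeed, differentiating the first factor gives terms $\ip{\phi\times H_n}\phi=0$. Differentiating the second gives the trace of the product of the skew operator $\Pi_n(w\times\cdot)$ and the symmetric operator $DH_n(w)$. Hence $e^{-\Phi_n/\vartheta}$ solves the stationary Fokker--Planck equation. The diffusion has smooth coefficients and does not explode, because the inner product of its drift with $w$ is at most $C_n\n w0^2$. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, it preserves $e^{-\Phi_n/\vartheta}\dd w$. Thus \eqref{eq:Un} has a stationary solution $U_n$ with law $\pi_n$.

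Let $\mathcal N(U)=M((1+\kappa)U-f(U))+\lim_mQ(\Pi_mU)$, with the limit taken in $L^2(\pi_0;\bb X_{-3})$. We have
\[
-\gamma w\times H_n(w)=Q(w)+\gamma w\times\Pi_nf(w).
\]
By Lemma~\ref{lem:gauss}, both $f(w)$ and $\Pi_nf(w)$ converge to $f(U)$ in $L^4(\pi_0;\bb L^2)$. Hence $w\times\Pi_nf(w)\to U\times f(U)=0$ in $L^2(\pi_0;\bb L^1)$. Since $\bb L^1\subset\bb X_{-3}$, it follows that $\mathcal N_n\to\mathcal N$ in $L^2(\pi_0;\bb X_{-3})$.

The process $Y_n=U_n-Z$ solves $\partial_tY_n+AY_n=\mathcal N_n(U_n)$, so
\[
\int_0^T\n{Y_n}1^2\dd t\le C\n{U_n(0)}{-1}^2+C\int_0^T\n{\mathcal N_n(U_n)}{-3}^2\dd t .
\]
By stationarity and $\pi_n\le C\pi_0$, we obtain $\sup_n\E\int_0^T\cE(Y_n)\dd t<\infty$. Therefore $U_n$ is a solution of \eqref{eq:main} with forcing $\ell_n=\mathcal N_n(U_n)-\mathcal N(U_n)$, and $\E\int_0^T\n{\ell_n}{-3}^2\dd t\to0$.

Let $u_n$ be the unforced solution with datum $U_n(0)$, and let $r_n(t)=\int_0^t\rho(s,Y_n)\dd s$. Then $\sup_n\E r_n(T)<\infty$. By \eqref{eq:stab}, Young's inequality and \eqref{eq:super},
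\[
\E e^{-r_n(T)}\n{u_n(T)-U_n(T)}*^2\le C\,\E\int_0^T\n{\ell_n}{-3}^2\dd t\to0 .
\]
Hence $u_n(T)-U_n(T)\to0$ in probability. For every bounded Lipschitz $\varphi$, this gives $\int P_T\varphi\dd\pi_n-\int\varphi\dd\pi_n\to0$. Letting $n\to\infty$, we conclude that $\pi P_T=\pi$. \qed

\end{document}
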